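\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem,dsfont}

\newcommand{\ind}{\mathds{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Der}{Der}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

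\begin{document}

\title[Logarithmic forms and Chern classes without freeness]{Logarithmic forms and Chern--Schwartz--MacPherson classes without freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a reduced divisor on a smooth complex variety, with complement $U$. For certain free divisors, the Chern--Schwartz--MacPherson class of $U$ is known to be the Chern class of the logarithmic tangent bundle. We extend this identity to divisors that are not free. We give an explicit formula for the class in terms of Saito's sheaves $\Omega^p(\log D)$ and prove it for every holonomic strongly Euler homogeneous divisor. For tame divisors on projective varieties we prove that these two conditions are also necessary. We then extend the formula to holonomic subvarieties of any codimension, whose de Rham complexes we show to be constructible. As applications, we compute the Chern classes of any locally quasi-homogeneous variety from its K\"ahler differentials, prove a Solomon--Terao formula for all subspace arrangements, and show that the logarithmic comparison theorem implies strong Euler homogeneity for tame holonomic divisors.
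\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a reduced divisor on a smooth complex quasi-projective variety $M$ of dimension $n$, and put $U=M\setminus D$. When $D$ has simple normal crossings, Aluffi \cite{Alu99} showed that the Chern--Schwartz--MacPherson class of $U$ is
\begin{equation}\label{eq:free}
c_*(\ind_U)=c(TM(-\log D))\cap[M].
\end{equation}
He later raised the problem of comparing $c_*(\ind_U)$ with logarithmic forms for more singular divisors \cite{Alu13}. Liao \cite{Liao18} proved \eqref{eq:free} for free divisors of linear Jacobian type. Liao and Zhang \cite{LZ} explained this result through Ginzburg's sharp construction. They obtained \eqref{eq:free} for holonomic strongly Euler homogeneous free divisors, and its part of dimension zero for all strongly Euler homogeneous free divisors.

These results need a logarithmic tangent \emph{bundle}, which is a severe restriction: a normal hypersurface is free only if it is smooth. It does not help to use the Chern classes of the coherent sheaf $\Omega^1_M(\log D)$. The resulting identity already fails for arrangements of planes in $\mathbb{P}^3$. Denham and Schulze \cite{DS} computed the error for locally tame arrangements with finitely many non-free points, and found that it is not even combinatorial. On the other hand, the formula of Solomon and Terao \cite{ST} recovers the characteristic polynomial of \emph{every} hyperplane arrangement from the logarithmic forms of all degrees. This suggests the following question.

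\begin{question}
For which divisors, free or not, do the sheaves $\Omega^p_M(\log D)$ compute $c_*(\ind_U)$? Is there a similar formula in higher codimension?
\end{question}

For coherent sheaves $\A^0,\ldots,\A^n$ and $0\le k\le n$, define a class in the Grothendieck group by
\[
\cc_k(\A^\bullet)=\sum_{p=0}^k(-1)^p\binom{n-p}{k-p}[\A^p].
\]
If $\A^p=\bigwedge^pE^\vee$ for a vector bundle $E$ of rank $n$, then $\ch(\cc_k)$ is $c_k(E)$ plus terms of higher degree. Write $c_j(\ind_U)$ for the component of dimension $j$. The identities we propose are
\begin{equation}\label{eq:main}
\ch\Big(\cc_k\big(\Omega^\bullet_M(\log D)\big)\Big)\cap[M]=c_{n-k}(\ind_U)+(\text{terms of dimension}<n-k)
\end{equation}
in the rational Chow group of $M$. For a free divisor they amount to \eqref{eq:free}. In general they assert both that the terms of dimension $>n-k$ vanish and that
\[
c_{n-k}(\ind_U)=\sum_{p=0}^k(-1)^p\binom{n-p}{k-p}\ch_k\big(\Omega^p_M(\log D)\big)\cap[M].
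\]

A divisor is \emph{tame} if the stalks of $\Omega^p_M(\log D)$ have projective dimension at most $p$ for all $p$. Free divisors are tame, and so are all divisors when $n\le 3$.

\begin{theorem}\label{t1}
Let $D$ be any reduced divisor on $M$.
\begin{enumerate}[label=(\roman*)]
\item If $D$ is holonomic and strongly Euler homogeneous, then \eqref{eq:main} holds for all $k$.
\item If $D$ is strongly Euler homogeneous, then \eqref{eq:main} holds for $k=n$. In particular, for projective $M$,
\[
\chi(U)=\sum_{p,q}(-1)^{p+q}\dim H^q\big(M,\Omega^p_M(\log D)\big).
\]
\item Suppose $M$ is projective and $D$ is tame. If \eqref{eq:main} holds for all $k$, then $D$ is holonomic and strongly Euler homogeneous.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) involve no homological assumption on $D$. For example, (i) applies to every locally quasi-homogeneous divisor. Part (iii) shows in particular that, on a projective variety, the free divisors satisfying \eqref{eq:free} are exactly those found in \cite{Liao18,LZ}. For $n=2$ this is due to Liao \cite{Liao12}.

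The next theorem says what the left side of \eqref{eq:main} computes without Euler homogeneity, and it applies in any codimension. It concerns \emph{Cartan complexes} (Definition~\ref{def:cartan}), which include the logarithmic de Rham complex of a divisor and the complex of K\"ahler differentials of a subvariety.

\begin{theorem}\label{t2}
Let $X$ be a holonomic subvariety of a complex manifold $M$, and let $\A^\bullet$ be a Cartan complex along $X$. Then $\A^\bullet$ has constructible cohomology. The characteristic cycle of the function
\[
\chi_\A(x)=\sum_p(-1)^p\dim H^p(\A^\bullet_x)
\]
is the cycle of the complex $(\A^\bullet\otimes\OO_{T^*M},\,\xi\wedge)$, where $\xi$ is the tautological one-form. In the algebraic case, \eqref{eq:main} holds for all $k$ with $\A^\bullet$ and $\chi_\A$ in place of $\Omega^\bullet_M(\log D)$ and $\ind_U$.
\end{theorem}

For K\"ahler differentials on isolated singularities, finite dimensionality is due to Bloom and Herrera \cite{BH}, and the complex given by a single one-form defines the homological index of \cite{EGS}. In \S\ref{sec:app} we deduce from Theorem~\ref{t2} that every locally quasi-homogeneous variety satisfies
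\[
c_j(\ind_X)=\frac{(-1)^j}{j!}\sum_p(-1)^p\,p^j\,\tau_j(\Omega^p_X),
\]
where $\tau$ is the Riemann--Roch transformation. We also prove a Solomon--Terao formula for arbitrary subspace arrangements. Pol \cite{Pol} obtained a formula of this kind with multi-logarithmic forms, for equidimensional arrangements under an extra condition that she verified for lines.

Our methods also bear on the logarithmic comparison theorem (LCT), the assertion that $\Omega^\bullet_M(\log D)\to\Omega^\bullet_M(*D)$ is a quasi-isomorphism. Write $\lambda_D$ for the function $\chi_\A$ of $\A^\bullet=\Omega^\bullet_M(\log D)$.

\begin{theorem}\label{t3}
For a holonomic divisor $D$ on a complex manifold, consider the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $D$ is strongly Euler homogeneous.
\item Near each point, $\Omega^\bullet_M(\log D)(kD)\to\Omega^\bullet_M(*D)$ is a quasi-isomorphism for all large $k$.
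\item Near each point, this map is a quasi-isomorphism for some integer $k$.
\item $\lambda_D=\ind_U$.
\end{enumerate}
Then $(a)\Rightarrow(b)\Rightarrow(c)\Rightarrow(d)$. If $D$ is tame, the four conditions are equivalent. In particular, a tame holonomic divisor satisfying LCT is strongly Euler homogeneous.
\end{theorem}

The last implication was known for holonomic free divisors \cite{Nar} and for isolated singularities \cite{BS}. It fails for non-holonomic free divisors \cite{JLZ}. Example~\ref{ex:nontame} shows that $(d)\Rightarrow(a)$ fails without tameness. We do not characterise the non-tame divisors satisfying \eqref{eq:main}.

The complexes we use are not new. They are versions of the approximation complexes of Herzog, Simis and Vasconcelos \cite{HSV}, of the complex of \cite{CDFV} for arrangements, and of Walther's Liouville complex \cite{Wal}. Those works prove acyclicity under depth assumptions. Denham, Garrousian and Schulze \cite{DGS} used this acyclicity to reprove the Solomon--Terao formula for tame arrangements. Our starting point is that Chern classes depend only on the top-dimensional cycle of the complex. This cycle can be identified, by theorems of Kashiwara (\S\ref{sec:symbol}) and Ginzburg (\S\ref{sec:sharp}), even when the complex is not acyclic. Depth enters only in the converse statements, which are proved in \S\ref{sec:converse}.

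\section{Preliminaries}

Throughout, $M$ is a connected complex manifold of dimension $n$. Whenever Chow groups or Grothendieck groups appear, $M$ is a smooth quasi-projective variety and all data are algebraic. Chow groups have rational coefficients. The cohomology of de Rham complexes is always taken in the analytic topology.

\subsection{Chern class transformations}
For an irreducible subvariety $Z\subset M$ put $\Eu^\vee_Z=(-1)^{\dim Z}\Eu_Z$, where $\Eu_Z$ is the local Euler obstruction. The rule $\CC(\Eu^\vee_Z)=[T^*_ZM]$ identifies constructible functions with conic Lagrangian cycles. MacPherson's transformation \cite{Mac} is given by $c_*(\Eu_Z)=\nu_*(c(\tilde T)\cap[\tilde Z])$, where $\nu\colon\tilde Z\to Z$ is the Nash blowup and $\tilde T$ is the Nash bundle.

Fix $N\ge n$, and let $h$ be the hyperplane class of $\mathbb{P}^N$. For a vector bundle $E$ on a scheme $Y$, let $E(1)$ be the total space of $E\boxtimes\OO(1)$, with projection $\rho$ to $Y\times\mathbb{P}^N$. A conic cycle $C$ on $E$ defines a cycle $C(1)$ on $E(1)$. The next lemma is a form of the equivariant formula of \cite{Gin,AMSS}.

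\begin{lemma}\label{lem:twist}
Let $\gamma$ be a constructible function supported on a closed subscheme $Y\subset M$. In the Chow group of $T^*M|_Y(1)$,
\[
[\CC(\gamma)(1)]=\rho^*\sum_jc_j(\gamma)\times(-h)^j.
\]
\end{lemma}

\begin{proof}
We may take $\gamma=\Eu^\vee_Z$, with $d=\dim Z$. The kernel $F$ of $\nu^*T^*M\to\tilde T^\vee$ maps properly and birationally onto $T^*_ZM$. The class of the subbundle $F(1)\subset(\nu^*T^*M)(1)$ is the pullback of
\[
c_d\big(\tilde T^\vee\boxtimes\OO(1)\big)=(-1)^d\sum_jc_{d-j}(\tilde T)\times(-h)^j.
\]
Now push forward by $\nu$.
\end{proof}

\subsection{Cycles of complexes}\label{sec:cycles}
Let $\mathcal{C}$ be a bounded complex with coherent cohomology. Its support is the union of the supports of the $\HH^p(\mathcal{C})$. If the support has dimension at most $m$, we put
\[
\cyc_m(\mathcal{C})=\sum_p(-1)^p[\HH^p(\mathcal{C})]_m,
\]
where $[\,\cdot\,]_m$ is the $m$-cycle of a sheaf, with the generic lengths as coefficients.

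Let $\tau=\sum_j\tau_j\colon K_0(Y)\to A_*(Y)$ be the Riemann--Roch transformation on coherent sheaves \cite[Chapter 18]{Ful}. For $\alpha\in A_m(Y)$ we write $\kappa\approx\alpha$ if $\tau(\kappa)-\alpha$ has only components of dimension $<m$. We use the following standard properties.
\begin{itemize}
\item $[\mathcal{C}]\approx\cyc_m(\mathcal{C})$ if the support of $\mathcal{C}$ has dimension at most $m$.
\item $\tau$ commutes with proper pushforward and with exterior products.
\item $\tau(\rho^*\kappa)=\td(T_\rho)\cap\rho^*\tau(\kappa)$ for smooth $\rho$. So if $\rho^*$ is injective on Chow groups, then $\rho^*\kappa\approx\rho^*\alpha$ implies $\kappa\approx\alpha$.
\item For smooth $Y$, $\tau(\kappa)=\ch(\kappa)\td(TY)\cap[Y]$.
\end{itemize}
Thus \eqref{eq:main} says that $\cc_k(\Omega^\bullet_M(\log D))\approx c_{n-k}(\ind_U)$.

\begin{lemma}\label{lem:special}
Let $\mathcal{C}$ be a bounded complex of coherent sheaves whose support $W$ has dimension at most $m+1$. Let $s$ be a function that is a non-zero-divisor on the terms of $\mathcal{C}$, with $\dim(W\cap\{s=0\})\le m$. Then
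\[
\cyc_m(\mathcal{C}/s\mathcal{C})=\{s=0\}\cdot\cyc_{m+1}(\mathcal{C}).
\]
\end{lemma}

\begin{proof}
By the long exact sequence, the left side is
\[
\sum_p(-1)^p\Big([\HH^p(\mathcal{C})/s]_m-[\ker(s\,|\,\HH^p(\mathcal{C}))]_m\Big).
\]
Localise along an $m$-dimensional component of $W\cap\{s=0\}$. There $\HH^p(\mathcal{C})$ has dimension at most one. If it has finite length, the two terms cancel. Otherwise their difference is the multiplicity of $\{s=0\}\cdot[\HH^p(\mathcal{C})]_{m+1}$, by \cite[Lemma A.2.7]{Ful}.
\end{proof}

We will also use the acyclicity lemma of Peskine and Szpiro.

\begin{lemma}[{\cite[Lemme I.1.8]{PS}}]\label{lem:PS}
Let $G^0\to\cdots\to G^c$ be a complex of finite modules over a Noetherian local ring. Suppose that $\operatorname{depth}G^p\ge c-p$ and that $H^p(G)$ has finite length for all $p$. Then $H^p(G)=0$ for $p<c$.
\end{lemma}

\subsection{Logarithmic vector fields and forms}
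Let $X\subsetneq M$ be a reduced closed subvariety, possibly reducible. Let $\Theta=\Der_M(-\log X)$ be the sheaf of vector fields preserving its ideal, and let $\Theta(x)\subset T_xM$ be the space of their values at $x$. If $\dim\Theta(x)=r$, integrating these fields gives a product decomposition of germs
\begin{equation}\label{eq:product}
(M,X,x)\cong(\C^{n-r},X',0)\times(\C^r,0).
\end{equation}
We call $X$ \emph{holonomic} if the variety
\[
\Lambda_X=\{(x,\xi)\in T^*M\mid\xi\text{ vanishes on }\Theta(x)\}
\]
has dimension $n$. This is equivalent to the local finiteness of the logarithmic stratification. See \cite[\S3]{Sai} and \cite[\S1]{BR} for these facts. We call $X$ \emph{locally quasi-homogeneous} if every germ $(X,x)$ is defined, in suitable coordinates centred at $x$, by polynomials that are homogeneous for some positive weights.

\begin{lemma}\label{lem:lqh}
A locally quasi-homogeneous subvariety is holonomic.
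\end{lemma}

\begin{proof}
Let $M_r=\{x\mid\dim\Theta(x)=r\}$. We must show that $\dim M_r\le r$. Near $x\in M_r\cap X$, the decomposition \eqref{eq:product} gives $M_r=M'\times\C^r$ for some set $M'$, and all sections of $\Theta$ are tangent to $\{y\}\times\C^r$ for $y\in M'$. The weighted Euler field at $x$ is such a section, and its backward flow carries all nearby points towards $x$. Hence $M'=\{0\}$ near $0$.
\end{proof}

Now let $X=D$ be a divisor with reduced local equation $f$. A meromorphic $p$-form $\eta$ lies in $\Omega^p_M(\log D)$ if $f\eta$ and $f\,d\eta$ are holomorphic. These sheaves are coherent and reflexive. They are stable under $d$, under wedge product, and under contraction $\iota_\delta$ with $\delta\in\Theta$ \cite[\S1]{Sai}. The sheaf $\Omega^n_M(\log D)$ is freely generated by $dx/f=dx_1\wedge\cdots\wedge dx_n/f$, and
\begin{equation}\label{eq:n-1}
\Omega^{n-1}_M(\log D)=\{\iota_\delta(dx/f)\mid\delta\in\Theta\}.
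\end{equation}
The divisor is \emph{strongly Euler homogeneous} if for every $x\in D$ there is $\delta\in\Theta_x$ with $\delta(x)=0$ and $(\delta f/f)(x)\neq0$. This does not depend on $f$, and after rescaling $\delta$ we may assume $\delta f=f$.

\section{Symbol Complexes and Chern Classes}\label{sec:symbol}

\begin{definition}\label{def:cartan}
A \textbf{Cartan complex} along $X$ is a differential graded $\Omega^\bullet_M$-module $(\A^\bullet,d)$, with coherent terms in degrees $0,\ldots,n$, that has the following property. For each local section $\delta$ of $\Theta$ there is an $\OO_M$-linear operator $\iota_\delta$ of degree $-1$ such that
\begin{equation}\label{eq:homotopy}
\iota_\delta(\eta\wedge a)+\eta\wedge\iota_\delta a=\eta(\delta)\,a\qquad(\eta\in\Omega^1_M,\ a\in\A^\bullet).
\end{equation}
Its \textbf{symbol complex} $\K(\A)$ is the pullback of $\A^\bullet$ to $T^*M$, with differential $\xi\wedge{}=\sum_i\xi_i\,dx_i\wedge{}$.
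\end{definition}

Examples are the K\"ahler differentials $\Omega^\bullet_X$, the complex $\Omega^\bullet_{M,X}$ of forms on $M$ whose pullback to $X_{reg}$ is zero, and, for a divisor, the complexes $\Omega^\bullet_M(\log D)(kD)$ with $k\in\mathbb{Z}$.

By \eqref{eq:homotopy}, multiplication by $\xi(\delta)$ on $\K(\A)$ is null-homotopic. This kind of homotopy goes back to \cite{ST}. It shows that $\K(\A)$ is supported on $\Lambda_X$, so $\cyc_n\K(\A)$ is defined when $X$ is holonomic. Theorem~\ref{t2} is the combination of the next two propositions.

\begin{proposition}\label{prop:index}
If $X$ is holonomic, then $\A^\bullet$ has constructible cohomology and $\CC(\chi_\A)=\cyc_n\K(\A)$.
\end{proposition}

\begin{proof}
We use Kashiwara's constructibility and index theorems \cite{Kas}. They state that, for a holonomic right $\DD_M$-module $\mathcal{M}$, the complex $\mathcal{M}\otimes^L_{\DD_M}\OO_M$ is constructible, and its stalkwise Euler characteristic has the same characteristic cycle as $\mathcal{M}$.

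Following \cite{MSai}, form the complex of coherent right $\DD_M$-modules $\mathcal{N}=\A^\bullet\otimes_{\OO_M}\DD_M$, with differential
\[
\nabla(a\otimes Q)=da\otimes Q+\sum_i(dx_i\wedge a)\otimes\partial_iQ.
\]
Since $\DD_M$ is flat over $\OO_M$, we have $\mathcal{N}\otimes^L_{\DD_M}\OO_M=(\A^\bullet,d)$. It therefore suffices to show that the $\HH^p(\mathcal{N})$ are holonomic, and that the alternating sum of their characteristic cycles is $\cyc_n\K(\A)$. Both statements are local.

Let $\mathscr{R}=\bigoplus_mF_m\DD_M\,z^m$ be the Rees ring of the order filtration. The complex $(\A^\bullet\otimes\mathscr{R},z\nabla)$ has no $z$-torsion. It reduces to $\mathcal{N}$ modulo $z-1$ and to $\K(\A)$ modulo $z$, where we regard $\operatorname{gr}\DD_M$-modules as sheaves on $T^*M$. Let $H^p$ be its cohomology, and let $T^p\subset H^p$ be the $z$-power torsion. Then $H^p/T^p$ is the Rees module of a good filtration on $\HH^p(\mathcal{N})$, and we have exact sequences
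\begin{gather*}
0\to H^p/zH^p\to\HH^p(\K(\A))\to\ker(z\,|\,T^{p+1})\to0,\\
0\to T^p/zT^p\to H^p/zH^p\to\operatorname{gr}\HH^p(\mathcal{N})\to0.
\end{gather*}
All terms are therefore supported on $\Lambda_X$, so $\HH^p(\mathcal{N})$ is holonomic.

Locally a power of $z$ kills $T^p$, and each $z^iT^p/z^{i+1}T^p$ is a quotient of $T^p/zT^p$. So the $n$-cycle extends, by filtering, to an additive function on subquotients of $T^p$. The kernel and the cokernel of the endomorphism $z$ of $T^p$ then have the same $n$-cycle. Their contributions to $\cyc_n\K(\A)$ cancel, leaving $\sum_p(-1)^p[\operatorname{gr}\HH^p(\mathcal{N})]_n$.
\end{proof}

\begin{proposition}\label{prop:RR}
Suppose that $X$ is holonomic and that the $\A^p$ are coherent sheaves on a closed subscheme $Y\subset M$. If $\cyc_n\K(\A)=\CC(\gamma)$, then $\cc_k(\A^\bullet)\approx c_{n-k}(\gamma)$ on $Y$ for all $k$.
\end{proposition}

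\begin{proof}
On $T^*M|_Y(1)$ the tautological form takes values in $\OO(1)$. Wedge product with it gives a complex with terms $\rho^*(\A^p\boxtimes\OO(p))$, which locally on $\mathbb{P}^N$ is a pullback of $\K(\A)$. Its support has dimension at most $n+N$, and its cycle is $\CC(\gamma)(1)$. Its class is $\rho^*\kappa$, where by the binomial theorem
\begin{equation}\label{eq:binomial}
\kappa=\sum_p(-1)^p[\A^p]\,\ell^p=\sum_k\cc_k(\A^\bullet)\,\ell^k(1-\ell)^{n-k},\qquad\ell=[\OO(1)].
\end{equation}
By \S\ref{sec:cycles} and Lemma~\ref{lem:twist},
\begin{equation}\label{eq:kappa}
\kappa\approx\sum_jc_j(\gamma)\times(-h)^j\in A_N(Y\times\mathbb{P}^N).
\end{equation}
On the other hand, \eqref{eq:binomial} gives
\[
\tau(\kappa)=\sum_k\tau(\cc_k)\times\big((-h)^{n-k}+\text{higher powers of }h\big).
\]
Let $e\ge0$ be minimal such that no $\tau(\cc_k)$ has a component of dimension $>n-k+e$. Then
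\[
\tau_{N+e}(\kappa)=\sum_k\tau_{n-k+e}(\cc_k)\times(-h)^{n-k}.
\]
If $e>0$, this class is nonzero by minimality and the projective bundle formula, which contradicts \eqref{eq:kappa}. So $e=0$, and comparing coefficients with \eqref{eq:kappa} finishes the proof.
\end{proof}

\section{The Sharp Complex}\label{sec:sharp}

Let $D$ be any reduced divisor. We use the global form of Ginzburg's construction given in \cite[\S3]{LZ}. Over each open set with a reduced equation $f$, take the bundle $T^*M\times\C$ with fibre coordinates $(\xi,s)$. When $f$ is replaced by $uf$, glue by $(\xi,s)\mapsto(\xi+s\,du/u,s)$. This gives a vector bundle $\pi\colon P\to M$ of rank $n+1$, in which $T^*M$ is the divisor $\{s=0\}$. The form
\[
\omega=\xi-s\,\frac{df}{f}
\]
is a global section of $\pi^*\Omega^1_M(\log D)$. Let $\Lambda^\sharp\subset P$ be the closure of its zero locus in $P|_U$. This is an irreducible cone of dimension $n+1$. Ginzburg's theorem \cite[Theorem 3.2]{Gin}, applied to the zero section, is the equality of cycles
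\begin{equation}\label{eq:ginzburg}
\{s=0\}\cdot[\Lambda^\sharp]=(-1)^n\CC(\ind_U).
\end{equation}

For free $D$, Liao and Zhang view $\omega$ as a map to the logarithmic cotangent bundle and pull back the zero section. The following complex replaces that pullback.

\begin{definition}
The \textbf{sharp complex} of $D$ is $\K^\sharp=(\pi^*\Omega^\bullet_M(\log D),\,\omega\wedge{})$. We let $W\subset P$ be the subspace defined by the functions $\omega(\delta)=\xi(\delta)-s\,\delta f/f$, for $\delta\in\Theta$.
\end{definition}

Each fibre $W_x$ is a linear subspace of $P_x$. By construction,
\[
\K^\sharp/s\K^\sharp=\K(\Omega^\bullet_M(\log D))\qquad\text{and}\qquad W\cap\{s=0\}=\Lambda_D.
\]
Part (2) of the next lemma is the rank criterion of \cite{Rod}; see also \cite[\S5]{LZ}.

\begin{lemma}\label{lem:support}\hfill
\begin{enumerate}
\item Outside $W$, the complex $\K^\sharp$ is locally null-homotopic. The sheaf $\HH^n(\K^\sharp)$ is $\OO_W\otimes\pi^*\Omega^n_M(\log D)$. Over $U$ we have $W=\Lambda^\sharp$, and there is no other cohomology.
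\item $D$ is strongly Euler homogeneous at $x\in D$ if and only if $s$ vanishes on $W_x$.
\item $D$ is holonomic and strongly Euler homogeneous if and only if $\dim W|_D\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Contraction with $\delta$ is a null-homotopy for multiplication by $\omega(\delta)$. The formula for $\HH^n$ follows from \eqref{eq:n-1}. Over $U$, the complex is the Koszul complex of the regular sequence $\xi_i-s\,\partial_if/f$.

(2) The space $W_x$ is the annihilator of the subspace
\[
\{(\delta(x),-(\delta f/f)(x))\mid\delta\in\Theta_x\}\subset T_xM\oplus\C.
\]
So $s$ vanishes on $W_x$ exactly when this subspace contains $(0,1)$.

(3) If $D$ has both properties, then $W|_D\subset\Lambda_D$ by (2). Conversely, suppose $\dim W|_D\le n$. Then $\dim\Lambda_D=n$. Suppose strong Euler homogeneity fails at $x$, and let $r=\dim\Theta(x)$. Then $\dim W_x=n-r+1$ by (2). By \eqref{eq:product} the same holds along an $r$-dimensional submanifold of $D$. This gives $\dim W|_D\ge n+1$, a contradiction.
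\end{proof}

\begin{proposition}\label{prop:cycle}
If $D$ is holonomic and strongly Euler homogeneous, then
\[
\cyc_n\K(\Omega^\bullet_M(\log D))=\CC(\ind_U).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:support}, $\Lambda^\sharp$ is the only component of $W$ of dimension greater than $n$, and $\cyc_{n+1}\K^\sharp=(-1)^n[\Lambda^\sharp]$. Apply Lemma~\ref{lem:special} and \eqref{eq:ginzburg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(i)]
Combine Propositions~\ref{prop:cycle} and~\ref{prop:RR}.
\end{proof}

\begin{remark}\label{rem:nonreduced}
Ginzburg's theorem does not need a reduced equation. So the proof of Proposition~\ref{prop:cycle} also works for a holonomic divisor that is the zero set of a function $g$, not necessarily reduced, with the following property: each $x\in D$ admits $\delta\in\Theta_x$ with $\delta(x)=0$ and $(\delta g/g)(x)\ne0$.
\end{remark}

For the other two parts we pass to the bundle of lines $q\colon\mathbf{P}=\mathbf{P}(P)\to M$. Put $\zeta=c_1(\OO_{\mathbf{P}}(1))$ and $B=\mathbf{P}(\Lambda^\sharp)$.

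\begin{lemma}\label{lem:B}
For any reduced divisor, $(-1)^n[B]=\sum_j(-\zeta)^j\cap q^*c_j(\ind_U)$ in $A_n(\mathbf{P})$.
\end{lemma}

\begin{proof}
The class of $(-1)^n\Lambda^\sharp(1)$ in $P(1)$ is the pullback of a class $\beta$ on $M\times\mathbb{P}^N$. Intersect with the divisor $T^*M(1)$. By \eqref{eq:ginzburg} and Lemma~\ref{lem:twist} we get $\beta=\sum_jc_j(\ind_U)\times(-h)^j$.

A point of $P(1)$ off the zero section is an isomorphism between a line in $\C^{N+1}$ and a line in a fibre of $P$. So this open set is also the complement of the zero section in the bundle $\OO_{\mathbf{P}}(1)^{\oplus(N+1)}$ over $\mathbf{P}$. On it $h=\zeta$, and $\Lambda^\sharp(1)$ is the preimage of $B$. Pullback from $\mathbf{P}$ to this open set is injective in codimension at most $N$, and $N\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(ii)]
Identify $P_1=\{s=1\}\subset P$ with $\mathbf{P}\setminus\mathbf{P}(T^*M)$, and let $\pi_1\colon P_1\to M$ be the projection. The divisor $\mathbf{P}(T^*M)$ has class $\zeta$. Hence $\zeta$ vanishes on $P_1$, and $\pi_1^*$ is an isomorphism on Chow groups by the projective bundle formula.

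By Lemma~\ref{lem:support}(2), $W\cap P_1$ lies over $U$, so it equals $B\cap P_1$. By Lemma~\ref{lem:support}(1), the restriction of $\K^\sharp$ to $P_1$ is supported on this $n$-dimensional variety and has cycle $(-1)^n[B\cap P_1]$. Its class is $\pi_1^*\cc_n(\Omega^\bullet_M(\log D))$. Lemma~\ref{lem:B} now gives $\pi_1^*\cc_n\approx\pi_1^*c_0(\ind_U)$, and so $\cc_n\approx c_0(\ind_U)$. For projective $M$, take degrees.
\end{proof}

\section{Converse Statements for Tame Divisors}\label{sec:converse}

\subsection{The logarithmic comparison theorem}

\begin{proof}[Proof of Theorem~\ref{t3}]
$(a)\Rightarrow(b)$. Work near a point, with an equation $f$, and put $\mathcal{B}^\bullet=\Omega^\bullet_M(\log D)/f\Omega^\bullet_M(\log D)$. With $\nabla$ as in Proposition~\ref{prop:index}, consider
\[
\mathcal{Q}=\Big(\mathcal{B}^\bullet\otimes_{\OO_M}\DD_M[s],\ \nabla-s\,\frac{df}{f}\wedge{}\Big).
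\]
Filter $\DD_M[s]$ by order, giving $s$ order one. The associated graded complex is $\K^\sharp/f\K^\sharp$. By Lemma~\ref{lem:support} it is supported on $W|_D\subset\Lambda_D\subset\{s=0\}$.

As in Proposition~\ref{prop:index}, each $\HH^p(\mathcal{Q})$ has a good filtration whose graded module is supported there. This graded module is locally killed by a power of $s$, so it is coherent over $\operatorname{gr}\DD_M$. Thus $\HH^p(\mathcal{Q})$ is a holonomic $\DD_M$-module. Germs of holonomic modules have finite-dimensional endomorphism algebras. So, after shrinking, a nonzero polynomial $b(s)$ kills every $\HH^p(\mathcal{Q})$.

If $b(k)\neq0$, then $\mathcal{Q}/(s-k)\mathcal{Q}$ is acyclic. Applying $\otimes^L_{\DD_M}\OO_M$, we see that
\[
\Big(\mathcal{B}^\bullet,\ d-k\,\frac{df}{f}\wedge{}\Big)\cong\frac{\Omega^\bullet_M(\log D)(kD)}{\Omega^\bullet_M(\log D)((k-1)D)}
\]
is acyclic. Since $\Omega^\bullet_M(*D)$ is the increasing union of the complexes $\Omega^\bullet_M(\log D)(kD)$, condition $(b)$ follows.

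$(b)\Rightarrow(c)$ is trivial.

$(c)\Rightarrow(d)$. The Cartan complexes $\Omega^\bullet_M(\log D)(kD)$ have locally isomorphic symbol complexes. By Proposition~\ref{prop:index}, they all have stalkwise Euler characteristic $\lambda_D$. By Grothendieck's comparison theorem, the stalk of $\Omega^\bullet_M(*D)$ at $x$ computes the cohomology of the complement of $D$ in a small ball around $x$. For $x\in D$, this complement has Euler characteristic zero by the Milnor fibration.

$(d)\Rightarrow(a)$ for tame $D$. Since $D$ is holonomic, $\dim W\le n+1$. Let $W_i$ be the components of $W$ of dimension $n+1$ that lie over $D$. If $(a)$ fails, there is at least one, by Lemma~\ref{lem:support}(3).

Localise a stalk of $\OO_P$ at a minimal prime of $W_i$. This gives a regular local ring of dimension $n$, flat over $\OO_M$. By tameness, the $p$-th term of $\K^\sharp$ has depth at least $n-p$ over it. By Lemma~\ref{lem:PS} the only cohomology is $\HH^n$, which is nonzero. Hence
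\[
\cyc_{n+1}\K^\sharp=(-1)^n\Big([\Lambda^\sharp]+\sum_im_i[W_i]\Big),\qquad m_i>0.
\]
Proposition~\ref{prop:index}, Lemma~\ref{lem:special} and \eqref{eq:ginzburg} give
\[
(-1)^n\CC(\lambda_D-\ind_U)=\sum_im_i\,\{s=0\}\cdot[W_i].
\]
Each $W_i$ is a closed cone, so it meets $\{s=0\}$. The right side is therefore a nonzero effective cycle, and $(d)$ fails.
\end{proof}

\begin{example}\label{ex:nontame}
Let $D\subset\C^4$ be defined by $f=xyzw\,\varphi$, where
\[
\varphi=xy+yz+xw+z^2w^2.
\]
We show that $D$ is holonomic and $\lambda_D=\ind_U$, but that $D$ is not strongly Euler homogeneous at $0$.

A logarithmic field has the form $\delta=u_1x\partial_x+u_2y\partial_y+u_3z\partial_z+u_4w\partial_w$ with $\delta\varphi=u_0\varphi$. No monomial of $\varphi$ divides another, so at the origin
\[
u_0=u_1+u_2=u_2+u_3=u_1+u_4=2(u_3+u_4).
\]
The first three equations give $u_3+u_4=u_0$. Hence $u_0=0$ and $\delta f/f=3u_0=0$ at the origin.

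The exponents of $\varphi$ are affinely independent. So $\varphi$ cuts out a smooth divisor on each coordinate torus on which it does not vanish identically. Thus $D$ has normal crossings outside the planes $\{y=w=0\}$ and $\{x=z=0\}$, which are exchanged by a symmetry of $f$. Write $\varphi=y(x+z)+w(x+z^2w)$. At the nonzero points of the first plane, $D$ has the following equations in suitable local coordinates:
\[
\begin{array}{c|c|c|c}
xz(x+z)\ne0&z=0&x+z=0&x=0\\\hline
uv(u+v)&tuv(u+v)&uv(tu+v)&tuv(u+tv+v^2).
\end{array}
\]
So $D$ is holonomic, and it is locally quasi-homogeneous away from $0$. The function $g=xf$ therefore satisfies the condition of Remark~\ref{rem:nonreduced} away from $0$. It also satisfies it at $0$, because $(x\partial_x-y\partial_y+z\partial_z-w\partial_w)g=g$. Hence $\lambda_D=\ind_U$.
\end{example}

\subsection{The Chern class identity}
If $D$ is not holonomic, the sharp complex can have components of excess dimension, on which its cycle may vanish. We detect them by cutting with general sections and pushing forward to $M$. The complex $G$ in Step 3 is modelled on Hassanzadeh's complexes for residual intersections \cite{Has}.

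\begin{proof}[Proof of Theorem~\ref{t1}(iii)]
The sharp complex descends to a complex $\K_{\mathbf{P}}$ on $\mathbf{P}$, with terms $q^*\Omega^p_M(\log D)\otimes\OO(p-n)$ and support $\mathbf{P}(W)$. Expand its class as in \eqref{eq:binomial}. The identities \eqref{eq:main} and Lemma~\ref{lem:B} give
\begin{equation}\label{eq:KB}
[\K_{\mathbf{P}}]\approx\sum_j(-\zeta)^j\cap q^*c_j(\ind_U)=(-1)^n[B].
\end{equation}
We suppose that $\dim W|_D>n$ and derive a contradiction. This suffices by Lemma~\ref{lem:support}(3).

\smallskip
\emph{Step 1: the excess locus.} Call an irreducible closed subvariety $Y\subset D$ \emph{excessive} if $\dim W_y>\codim_MY$ for general $y\in Y$. By assumption such subvarieties exist. Each lies in a component of one of the closed sets $\{y\in D\mid\dim W_y\ge m\}$ that is itself excessive. So their union $\Sigma$ is closed, and its components are excessive. Let $c=\codim_M\Sigma$, and let $Y_1,\ldots,Y_l$ be the components of codimension $c$. Both $\mathbf{P}(W)|_{D\setminus\Sigma}$ and $B|_D$ have dimension at most $n-1$.

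Choose an ample line bundle $L$ such that $P^\vee\otimes L$ is globally generated. Let $a_1,\ldots,a_c$ be general sections of this bundle. Regard them as sections of the globally generated line bundle $\OO_{\mathbf{P}}(1)\otimes q^*L$, and let $Z\subset\mathbf{P}$ be their zero scheme. By generality:
\begin{enumerate}
\item $Z\cap\mathbf{P}(W)|_{D\setminus\Sigma}$ and $Z\cap B|_D$ have dimension $<n-c$;
\item $Z\cap B$ is empty or of pure dimension $n-c$;
\item the $a_j$ are linearly independent at the generic point of each $Y_i$.
\end{enumerate}

\smallskip
\emph{Step 2: a relation among the $[Y_i]$.} Let $\mathrm{Kos}(a)$ be the Koszul complex of the $a_j$, in degrees $-c,\ldots,0$, and put
\[
\mathcal{F}=Rq_*\big(\K_{\mathbf{P}}\otimes\mathrm{Kos}(a)\big).
\]
Its support lies in $q(Z\cap\mathbf{P}(W))$, which has dimension at most $n-c$. By (1) and (2), the intersection cycle $B\cdot Z$ is defined and has no component over $D$. Over $U$, the complex $\K_{\mathbf{P}}$ is quasi-isomorphic to a line bundle on $B|_U\cong U$, placed in degree $n$. Using (1) again, we obtain an equality of cycles
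\[
\cyc_{n-c}(\mathcal{F})=(-1)^nq_*(B\cdot Z)+\sum_im_i[Y_i]
\]
for some integers $m_i$. On the other hand, \eqref{eq:KB} gives $[\K_{\mathbf{P}}\otimes\mathrm{Kos}(a)]\approx(-1)^nB\cdot Z$. Hence $[\mathcal{F}]\approx(-1)^nq_*(B\cdot Z)$, and so
\begin{equation}\label{eq:relation}
\sum_im_i[Y_i]=0\quad\text{in }A_{n-c}(M).
\end{equation}

\smallskip
\emph{Step 3: $(-1)^nm_i>0$.} Let $R=\OO_{M,Y_i}$, a regular local ring of dimension $c$, and put $e=n-c$. Write $\Omega^p_R$ for the stalk of $\Omega^p_M(\log D)$ at the generic point of $Y_i$. By (3), over $R$ the scheme $Z$ is a linear subspace $\mathbb{P}^e_R$, and $\mathrm{Kos}(a)$ resolves the $R$-flat sheaf $\OO_Z$. Thus $\mathcal{F}_R=R\Gamma(\mathbb{P}^e_R,\K_{\mathbf{P}}|_Z)$. Its cohomology has finite length, and there is a spectral sequence
\[
E_1^{p,r}=\Omega^p_R\otimes_\C H^r\big(\mathbb{P}^e,\OO(p-n)\big)\ \Longrightarrow\ H^{p+r}(\mathcal{F}_R).
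\]

Suppose $e>0$. The only nonzero terms are $G^p:=E_1^{p,e}$ for $0\le p\le c-1$, and $G^c:=E_1^{n,0}\cong R$. The differentials $d_1$ and the single higher differential $d_{e+1}\colon E_2^{c-1,e}\to E_1^{n,0}$ make these into a complex
\[
G^0\to G^1\to\cdots\to G^{c-1}\to G^c,\qquad H^p(G)=H^{p+e}(\mathcal{F}_R).
\]
If $e=0$, take $G=\K_{\mathbf{P}}|_Z$ itself. In both cases $G^c\cong R$, and for $p<c$ the module $G^p$ is a direct sum of copies of $\Omega^p_R$. By tameness, $\operatorname{depth}G^p\ge c-p$. Lemma~\ref{lem:PS} shows that $\mathcal{F}_R$ has cohomology only in degree $n$.

It remains to see that $H^n(\mathcal{F}_R)\ne0$. By Lemma~\ref{lem:support}(1), the top cohomology sheaf of $\K_{\mathbf{P}}|_Z$ over $R$ is $\OO_{Z\cap\mathbf{P}(W)}$. The composite
\[
R\cong G^c\to H^n(\mathcal{F}_R)\to H^0\big(\mathbb{P}^e_R,\OO_{Z\cap\mathbf{P}(W)}\big)
\]
sends $1$ to $1$. Since $Y_i$ is excessive, the fibre of $W$ over its generic point has dimension $>c$. That fibre contains a line killed by $a_1,\ldots,a_c$, so $Z\cap\mathbf{P}(W)$ is nonempty over $R$. Hence the composite is nonzero, and $(-1)^nm_i>0$.

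\smallskip
A nonzero effective cycle has positive degree with respect to $L$. This contradicts \eqref{eq:relation}.
\end{proof}

\section{Quasi-homogeneous Varieties and Arrangements}\label{sec:app}

\subsection{The case of K\"ahler differentials}
We recall the classical Poincar\'e lemma for quasi-homogeneous germs.

\begin{lemma}\label{lem:poincare}
Let $X$ be locally quasi-homogeneous. Then $\chi_\A=\ind_X$ for $\A^\bullet=\Omega^\bullet_X$, and $\chi_\A=\ind_{M\setminus X}$ for $\A^\bullet=\Omega^\bullet_{M,X}$.
\end{lemma}

\begin{proof}
At $x\in X$, let $\phi_t$ be the weighted scaling and $E$ its generating vector field. The operator $\eta\mapsto\int_0^1\phi_t^*(\iota_E\eta)\,dt/t$ is a homotopy between the identity of $\Omega^\bullet_{M,x}$ and evaluation at $x$. It preserves $\Omega^\bullet_{M,X}$. It also preserves $I\Omega^\bullet_M+dI\wedge\Omega^\bullet_M$, because the ideal $I$ of $X$ has weighted homogeneous generators. So both subcomplexes are acyclic at $x$.
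\end{proof}

The following formula applies, for example, to toric varieties, Schubert varieties and varieties with quotient singularities.

\begin{corollary}
Let $X\subset M$ be locally quasi-homogeneous. In $A_j(X)$,
\[
\sum_p(-1)^p\,p^i\,\tau_j(\Omega^p_X)=
\begin{cases}
0&\text{if }0\le i<j,\\
(-1)^j\,j!\;c_j(\ind_X)&\text{if }i=j.
\end{cases}
\]
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:lqh} and~\ref{lem:poincare} and Propositions~\ref{prop:index} and~\ref{prop:RR}, the class
\[
\tau_j\big(\cc_{n-i}(\Omega^\bullet_X)\big)=\sum_p(-1)^p\binom{n-p}{i}\tau_j(\Omega^p_X)
\]
vanishes for $i<j$ and equals $c_j(\ind_X)$ for $i=j$. Now $\binom{n-p}{i}$ is a polynomial in $p$ with leading term $(-p)^i/i!$.
\end{proof}

\subsection{The case of cones}
Let $X\subset\C^n$ be a holonomic cone, and let $\A^\bullet$ be $\Omega^\bullet_{\C^n,X}$ or, for a divisor, $\Omega^\bullet_{\C^n}(\log X)$. Grade the modules of global sections by $\deg x_i=1$ and $\deg dx_i=0$. Following \cite{ST}, put
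\[
\Psi_\A(v,t)=\sum_p\Hilb(\A^p;v)\,\big(t(1-v)-1\big)^p.
\]
We use the following property of multidegrees \cite[Chapter 8]{MS}. Suppose a finite bigraded $\C[x,\xi]$-module of dimension at most $n$ has Hilbert series $K(v,u)/(1-v)^n(1-u)^n$. Then $K(1-a,1-b)$ has no terms of degree $<n$, and its part of degree $n$ is the multidegree of the $n$-cycle of the module.

\begin{proposition}\label{prop:hilb}
Let $m(a,b)$ be the multidegree of $\CC(\chi_\A)$. Then
\[
\lim_{v\to1}\Psi_\A(v,t)=m(1,-t).
\]
\end{proposition}

\begin{proof}
The symbol complex is a complex of bigraded modules once its $p$-th term is shifted by $p$ in the $\xi$-degree. The alternating sum of the numerators of the Hilbert series of its terms is
\[
(1-v)^n\sum_p\Hilb(\A^p;v)\,(-u^{-1})^p.
\]
By Proposition~\ref{prop:index}, substituting $v=1-a$ and $u=1-b$ gives $m(a,b)$ plus terms of degree $>n$. Now take $u^{-1}=1-ta$, so that $b=-ta+O(a^2)$. Divide by $a^n$ and let $a\to0$.
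\end{proof}

\begin{corollary}\label{cor:subspace}
Let $X\subset\C^n$ be a finite union of proper linear subspaces of arbitrary dimensions, and let $\A^p$ be the module of polynomial $p$-forms whose pullback to each subspace is zero. Then $\lim_{v\to1}\Psi_\A(v,t)$ is the characteristic polynomial $\sum_F\mu(\C^n,F)\,t^{\dim F}$, where $F$ runs over the intersection lattice.
\end{corollary}

\begin{proof}
The variety $X$ is locally quasi-homogeneous, so $\chi_\A=\ind_{\C^n\setminus X}=\sum_F\mu(\C^n,F)\ind_F$. If $\dim F=j$, then $\CC(\ind_F)=(-1)^j[F\times F^\perp]$ has multidegree $a^{n-j}(-b)^j$.
\end{proof}

For hyperplanes we have $\A^p=f\,\Omega^p(\log X)$, and Corollary~\ref{cor:subspace} is the theorem of Solomon and Terao. For nonlinear hypersurfaces, the characteristic polynomial is replaced by the multi-degrees $g_0,\ldots,g_{n-1}$ of the gradient map $\mathbb{P}^{n-1}\dashrightarrow\mathbb{P}^{n-1}$. These are defined by writing the class of its graph as $\sum_ig_ia^ib^{n-1-i}$, where $a$ and $b$ are the hyperplane classes of the source and the target.

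\begin{corollary}
Let $D\subset\C^n$ be a holonomic strongly Euler homogeneous divisor, defined by a reduced homogeneous polynomial $f$. For $\A^\bullet=\Omega^\bullet(\log D)$,
\[
\lim_{v\to1}\Psi_\A(v,t)=(t-1)\sum_{i=0}^{n-1}(-1)^ig_i\,t^{n-1-i}.
\]
\end{corollary}

\begin{proof}
On $\Lambda^\sharp$ we have $s\deg f=\sum_ix_i\xi_i$. So $\Lambda^\sharp$ projects isomorphically onto the affine bicone over the graph of the gradient map, and $s$ has bidegree $(1,1)$. By \eqref{eq:ginzburg}, $\CC(\ind_U)$ has multidegree $(-1)^n(a+b)\sum_ig_ia^ib^{n-1-i}$. Since $\lambda_D=\ind_U$, Proposition~\ref{prop:hilb} applies.
\end{proof}

\begin{example}
The quadric cone in $\C^3$ is not free. For it,
\[
(1-v)^3\sum_p\Hilb(\Omega^p(\log D);v)\,y^p=\Big(1+\frac yv\Big)\Big(1+(3-v)y+\frac{y^2}{v}\Big).
\]
The limit of $\Psi_\A$ is $(t-1)(t^2-t+1)$. This agrees with the fact that the gradient map is a linear isomorphism.
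\end{example}

\end{document}
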